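\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\so}{\mathfrak{so}}

\title{A short proof of Dolbeault's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the sharp Sobolev inequality for antipodally
even functions on $\mathbb S^n$, $n\ge3$, including its equality case.
The inequality was conjectured by Dolbeault. Wei, Yan and Ye proved it
using the classification of isoperimetric regions in $\mathbb{RP}^n$,
which is not needed here. A fourth-order variation shows that the
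rotations of a minimizer form a family of dimension at most $n$. This
forces axial symmetry, and a change of the polar angle then reduces the
problem to the classical Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$ and $\sigma$ is the rotation-invariant probability
measure on the unit sphere $\Sn\subset\mathbb R^{n+1}$. Functions are
real-valued, $\|\cdot\|_q$ is the norm of $L^q(\sigma)$, and $u$ is
called \emph{even} if $u(-\xi)=u(\xi)$ almost everywhere. Put
\[
 p=\frac{2n}{n-2},\qquad \alpha=2^{-2/n},\qquad
 c=\frac4{n(n-2)},\qquad \beta=\alpha c .
\]
On the sphere, the sharp Sobolev inequality of Aubin \cite{Aubin} and
Talenti \cite{Talenti} reads
\begin{equation}\label{eq:sobolev}
 \|u\|_p^2\le\mathcal S(u):=\|u\|_2^2+c\|\nabla u\|_2^2,
 \qquad u\in H^1(\Sn);
\end{equation}
see \cite{Beckner}. Dolbeault \cite[Section~4]{Dolbeault} conjectured
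that $c$ can be replaced by $\beta$ when $u$ is even.

The question belongs to a line of work on functions whose density
$|u|^p$ has barycenter zero, a class that contains the even functions.
In this class Aubin \cite{Aubin1979} obtained every gradient coefficient
larger than $\beta$, at the price of a larger $L^2$ term. Chang and Yang
\cite{ChangYang} obtained some coefficient smaller than $c$ with the
$L^2$ term unchanged. Frank, Jin, Wang and Xiong \cite{FJWX} reached
$\beta$ itself, with a finite $L^2$ coefficient. The conjecture was
settled by Wei, Yan and Ye \cite[Theorem~1.1]{WYY}, and the purpose of
this note is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $n\ge3$. For every even $u\in H^1(\Sn)$,
\begin{equation}\label{eq:main}
 \|u\|_p^2\le E(u):=\|u\|_2^2+\frac{4\alpha}{n(n-2)}\|\nabla u\|_2^2 .
\end{equation}
The only functions giving equality are the constants, and
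$\alpha=2^{-2/n}$ cannot be replaced by a smaller number.
\end{theorem}

We know of two earlier proofs. The one in \cite{WYY} starts from Viana's
solution of the isoperimetric problem in $\mathbb{RP}^n$ \cite{Viana},
which rests on the regularity theory for isoperimetric regions and on a
classification of stable hypersurfaces of constant mean curvature. It
compares each of the resulting $n$ families of tubes with spherical
caps, and then derives a rearrangement inequality. The second proof is
contained in \cite{WYY2}, where the same authors establish
\eqref{eq:main} whenever $|u|^p$ has barycenter zero. That argument
divides into cases according to the dimension and the second moments of
$|u|^p$.

The proof below treats all dimensions at once. Besides
\eqref{eq:sobolev}, it uses only the Rellich theorem, the Brezis--Lieb
lemma and standard elliptic theory. It concerns even functions only: we
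do not reprove the barycenter results of \cite[Theorem~1.2]{WYY} and
\cite{WYY2}.

Here is the idea. Let $u>0$ minimize $E$ among even functions with
$\|u\|_p=1$, and let $d\mu=u^p\,d\sigma$. If $f$ is the derivative of
$\log u$ along an infinitesimal rotation, then the second variation
vanishes in the direction $fu$. Minimality therefore gives information
at fourth order, namely
\[
 \int f^4\,d\mu\le\frac{3(n+1)}{n+3}\Bigl(\int f^2\,d\mu\Bigr)^2 .
\]
Averaging this inequality over $f$ shows that these functions form a
space of dimension at most $n$. So $u$ is invariant under so many
rotations that it must be axially symmetric. For even axially symmetric
functions, \eqref{eq:main} follows from \eqref{eq:sobolev} by stretching
a hemisphere over the whole sphere.

Several ingredients are borrowed. Test functions of the form
$(1+tf)^{-(n-2)/2}$ were used by Bakry and Ledoux \cite{BakryLedoux} for
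Markov generators satisfying \eqref{eq:sobolev}. Fourth-order expansions
of Sobolev quotients along degenerate directions appear in Frank
\cite{Frank}. Bounding a multiplicity through the sum of squares of an
orthonormal basis goes back at least to Li \cite{Li}, and counting
symmetries through an isotropy group is classical \cite{Kobayashi}. The
compactness argument follows \cite{Aubin1979,BrezisNirenberg}. The
stretching estimate is equivalent to the case of two antipodal caps in
\cite[Lemma~2.1]{WYY}. The new step is the dimension bound of
Lemma~\ref{lem:dimension}, which takes the place of Viana's theorem.

Section~\ref{sec:existence} produces a smooth minimizer, and
Section~\ref{sec:symmetry} proves that it is axially symmetric.
Section~\ref{sec:conclusion} treats axially symmetric functions and
finishes the proof of Theorem~\ref{thm:main}.

\section{Existence and regularity of minimizers}\label{sec:existence}

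Let
\[
 a=\inf\{E(u):\ u\in H^1(\Sn)\text{ even},\ \|u\|_p=1\}.
\]
By \eqref{eq:sobolev} and the choice $u\equiv1$, we have
$\alpha\le a\le1$. Compactness will come from a version of
\eqref{eq:main} with a larger $L^2$ term.

\begin{lemma}\label{lem:rough}
Every even $w\in H^1(\Sn)$ satisfies
$\|w\|_p^2\le\beta\|\nabla w\|_2^2+(\alpha+n\beta)\|w\|_2^2$.
\end{lemma}

\begin{proof}
Let $\phi=\max\{\xi_i,0\}\,w$. Then $\xi_iw=\phi(\xi)-\phi(-\xi)$, and
the two terms live on opposite hemispheres. Since $2^{2/p}=2\alpha$,
inequality \eqref{eq:sobolev} gives
\[
 \|\xi_iw\|_p^2=2\alpha\|\phi\|_p^2\le2\alpha\,\mathcal S(\phi)
 =\alpha\,\mathcal S(\xi_iw).
\]
Now sum over $i$. The triangle inequality in $L^{p/2}$ gives
$\|w\|_p^2\le\sum_i\|\xi_iw\|_p^2$, while
$\sum_i|\nabla(\xi_iw)|^2=|\nabla w|^2+nw^2$.
\end{proof}

\begin{proposition}\label{prop:existence}
The infimum $a$ is attained. The absolute value of any minimizer is a
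smooth positive minimizer, and it solves
\begin{equation}\label{eq:EL}
 u-\beta\Delta u=a\,u^{p-1}\qquad\text{on }\Sn .
\end{equation}
\end{proposition}

\begin{proof}
If $a=1$, then $u\equiv1$ is a minimizer. Suppose $a<1$, and take a
minimizing sequence $u_j$ that converges to some $u$ weakly in $H^1$,
strongly in $L^2$ and almost everywhere. Put $w_j=u_j-u$ and
$s=\|u\|_p^p\in[0,1]$. The Brezis--Lieb lemma \cite{BrezisLieb} says
that $\|u_j\|_p^p-\|w_j\|_p^p\to\|u\|_p^p$, so $\|w_j\|_p^p\to1-s$. We
also have $E(u_j)=E(u)+E(w_j)+o(1)$ and $\|w_j\|_2\to0$. Applying
Lemma~\ref{lem:rough} to $w_j$, we get
\[
 a\ge E(u)+(1-s)^{2/p}\ge as^{2/p}+(1-s)^{2/p}\ge as+1-s .
\]
Since $a<1$, this forces $s=1$ and $E(u)=a$.

Replacing a minimizer $u$ by $|u|$ does not change $E$, so assume
$u\ge0$. Then \eqref{eq:EL} holds weakly against even test functions.
Against odd ones both sides vanish, so $u$ is a weak solution on $\Sn$.
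Nonnegative nonzero $H^1$ solutions of \eqref{eq:EL} are smooth and
positive, by the regularity theorem for critical equations
\cite{Trudinger,BrezisKato} and the strong maximum principle.
\end{proof}

\section{Axial symmetry of minimizers}\label{sec:symmetry}

In this section $u$ is a smooth positive minimizer. Then
$d\mu=u^p\,d\sigma$ is a probability measure. For a skew-symmetric
matrix $K\in\so(n+1)$, let
\[
 f_K(\xi)=\frac{d}{dt}\Big|_{t=0}\log u(e^{tK}\xi)
 =\frac{\nabla u(\xi)\cdot K\xi}{u(\xi)} .
\]
These functions are smooth and even, and they form a vector space
$V=\{f_K:K\in\so(n+1)\}$.

\subsection{The fourth-order variation}

We first use minimality to bound the fourth moment of each element of
$V$.

\begin{lemma}\label{lem:fourth}
For every $f\in V$,
\begin{equation}\label{eq:fourth}
 (n+3)\int f^4\,d\mu\le3(n+1)\Bigl(\int f^2\,d\mu\Bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
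Write $D(\phi,\psi)=\frac\beta a\int u^2\,\nabla\phi\cdot\nabla\psi\,d\sigma$.
Testing \eqref{eq:EL} against $u\phi^2$ gives
$E(u\phi)=a\int\phi^2\,d\mu+aD(\phi,\phi)$. By the definition of $a$, it
follows that
\begin{equation}\label{eq:ground}
 \Bigl(\int|\phi|^p\,d\mu\Bigr)^{2/p}\le\int\phi^2\,d\mu+D(\phi,\phi)
 \qquad\text{for smooth even }\phi .
\end{equation}

Every rotation of $u$ solves \eqref{eq:EL}. Differentiating, we find
that $w=fu$ satisfies $w-\beta\Delta w=(p-1)a\,u^{p-2}w$. Therefore
\[
 -\beta\operatorname{div}(u^2\nabla f)=-\beta(u\Delta w-w\Delta u)
 =(p-2)a\,u^pf ,
\]
that is,
\begin{equation}\label{eq:eigen}
 D(f,\psi)=\frac4{n-2}\int f\psi\,d\mu\qquad\text{for smooth }\psi .
\end{equation}
In particular $\int f\,d\mu=0$.

For small $|t|$, take $\phi=(1+tf)^{-(n-2)/2}$ and put
$I_s=\int(1+tf)^{-s}\,d\mu$. We have
\[
 |\nabla\phi|^2=-\frac{(n-2)^2}{4(n-1)}\,t\,
 \nabla f\cdot\nabla(1+tf)^{1-n},
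\]
so \eqref{eq:eigen} gives
\[
 D(\phi,\phi)=-\frac{n-2}{n-1}\int tf(1+tf)^{1-n}\,d\mu
 =\frac{n-2}{n-1}\,(I_{n-1}-I_{n-2}).
\]
Hence \eqref{eq:ground} becomes
\begin{equation}\label{eq:I}
 I_n^{(n-2)/n}\le\frac{I_{n-2}+(n-2)I_{n-1}}{n-1}.
\end{equation}

Let $m_j=\int f^j\,d\mu$. Since $m_1=0$, the binomial series gives
$I_s=1+\sum_{j\ge2}\binom{s+j-1}{j}m_j(-t)^j$. Up to $O(t^5)$, the right
side of \eqref{eq:I} is thus
\[
 1+(n-2)\Bigl[\frac{n+1}2m_2t^2-\frac{n(n+2)}6m_3t^3
 +\frac{n(n+1)(n+3)}{24}m_4t^4\Bigr],
\]
and the left side is
\begin{multline*}
 1+(n-2)\Bigl[\frac{n+1}2m_2t^2-\frac{(n+1)(n+2)}6m_3t^3\\
 +\Bigl(\frac{(n+1)(n+2)(n+3)}{24}m_4-\frac{(n+1)^2}4m_2^2\Bigr)t^4\Bigr].
\end{multline*}
Subtracting and dividing by $n-2$, we obtain
\[
 0\le\frac{n+2}6m_3t^3
 +\frac{n+1}{12}\bigl(3(n+1)m_2^2-(n+3)m_4\bigr)t^4+O(t^5).
\]
Add the inequalities for $t$ and $-t$, divide by $t^4$, and let $t\to0$.
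\end{proof}

\subsection{Counting symmetries}

The bound \eqref{eq:fourth} cannot hold on a space of large dimension.

\begin{lemma}\label{lem:dimension}
We have $\dim V\le n$.
\end{lemma}

\begin{proof}
Let $d=\dim V$, and assume $d\ge1$. Choose a basis $f_1,\dots,f_d$ of
$V$ that is orthonormal in $L^2(\mu)$, and set $F=\sum_if_i^2$. Apply
\eqref{eq:fourth} to $f=\sum_ig_if_i$, where $g$ is a standard Gaussian
vector in $\mathbb R^d$, and take expectations. Since
$\mathbb E f(\xi)^4=3F(\xi)^2$ and $\mathbb E|g|^4=d(d+2)$, we get
\[
 (n+3)\int F^2\,d\mu\le(n+1)\,d(d+2).
\]
Now $\int F\,d\mu=d$, and $F$ vanishes at a maximum point of $u$. Hence
$F$ is not constant, and $\int F^2\,d\mu>d^2$. It follows that
$(n+3)d<(n+1)(d+2)$, which means $d<n+1$.
\end{proof}

It remains to convert this bound into a symmetry. For a subspace
$T\subset\mathbb R^{n+1}$, we write $\so(T)$ for the skew-symmetric
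matrices that vanish on $T^\perp$, and $SO(T)$ for the group of
rotations they generate.

\begin{proposition}\label{prop:axial}
There is $e\in\Sn$ such that $u(\xi)$ depends only on $\xi\cdot e$.
\end{proposition}

\begin{proof}
We may assume that $u$ is not constant. By Lemma~\ref{lem:dimension},
the space $\mathfrak g=\{K\in\so(n+1):f_K\equiv0\}$ satisfies
\begin{equation}\label{eq:dimg}
 \dim\mathfrak g\ge\binom{n+1}2-n=\binom n2 .
\end{equation}
Extend $u$ to $\mathbb R^{n+1}\setminus\{0\}$ as a function homogeneous
of degree zero. Fix $\xi_0\in\Sn$ with $X=\nabla u(\xi_0)\ne0$. Let $H$
be the Euclidean Hessian of $u$ at $\xi_0$, and let
$T=\{\xi_0,X\}^\perp$, a space of dimension $n-1\ge2$. For
$K\in\mathfrak g$, the identity $\nabla u(\xi)\cdot K\xi=0$ and its
gradient at $\xi_0$ give
\begin{equation}\label{eq:jet}
 K\xi_0\in T,\qquad KX=HK\xi_0 .
\end{equation}

Consider the map $\mathfrak g\to T$, $K\mapsto K\xi_0$. By
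\eqref{eq:jet}, its kernel lies in $\so(T)$. By \eqref{eq:dimg}, this
kernel has dimension at least
$\binom n2-(n-1)=\dim\so(T)$. Hence $\so(T)\subset\mathfrak g$. So $u$
is invariant under $SO(T)$, and $H$ commutes with $SO(T)$, because this
group fixes $\xi_0$. The symmetric matrix $H$ then preserves the fixed
space $T^\perp$ of $SO(T)$, and therefore also $T$. As $SO(T)$ is
transitive on the unit vectors of $T$, the restriction of $H$ to $T$ is
multiplication by a scalar $\kappa$.

Now \eqref{eq:jet} says that $K(X-\kappa\xi_0)=0$ for all
$K\in\mathfrak g$. The vector $X-\kappa\xi_0$ is nonzero since
$X\perp\xi_0$; let $e$ be its direction. Then
$\mathfrak g\subset\so(e^\perp)$, and \eqref{eq:dimg} forces equality.
Thus $u$ is invariant under $SO(e^\perp)$.
\end{proof}

\section{The inequality, equality cases, and sharpness}
\label{sec:conclusion}

The axially symmetric case is a one-variable computation.

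\begin{lemma}\label{lem:axial}
Let $u$ be smooth, even and non-constant, and suppose that $u(\xi)$
depends only on $\xi\cdot e$ for some $e\in\Sn$. Then $\|u\|_p^2<E(u)$.
\end{lemma}

\begin{proof}
Write $u=U(r)$, where $r\in[0,\pi/2]$ is the distance to $\{e,-e\}$.
Define an increasing bijection $\theta:[0,\pi/2]\to[0,\pi]$ by
\[
 \int_0^{\theta(r)}\sin^{n-1}t\,dt=2\int_0^r\sin^{n-1}t\,dt .
\]
On $(0,\pi/2)$ we have $r<\theta<\pi$ and
$\theta'\sin^{n-1}\theta=2\sin^{n-1}r$. Hence
\[
 (\sin^n\theta)'=2n\cos\theta\,\sin^{n-1}r<(2\sin^nr)' .
\]
Integrating gives $\sin^n\theta<2\sin^nr$, and consequently
\[
 \theta'=2\Bigl(\frac{\sin r}{\sin\theta}\Bigr)^{n-1}>2^{1/n}.
\]

Let $\tilde u$ be the Lipschitz function on $\Sn$ that equals $U(r)$ at
distance $\theta(r)$ from $e$. The map $\theta$ carries the distribution
of $r$ under $\sigma$ to that of the distance from $e$. Therefore
$\|\tilde u\|_q=\|u\|_q$ for $q=2,p$, and
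\[
 \|\nabla\tilde u\|_2^2=\int\frac{U'(r)^2}{\theta'(r)^2}\,d\sigma
 <\alpha\|\nabla u\|_2^2 .
\]
By \eqref{eq:sobolev},
$\|u\|_p^2=\|\tilde u\|_p^2\le\mathcal S(\tilde u)<E(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be any minimizer for $a$; one exists by
Proposition~\ref{prop:existence}. Then $|u|$ is smooth and positive, and
it is axially symmetric by Proposition~\ref{prop:axial}. If $|u|$ were
not constant, Lemma~\ref{lem:axial} would give $a=E(|u|)>1$, whereas
$a\le1$. So $|u|\equiv1$. It follows that $a=1$, which is
\eqref{eq:main}, and that $\|\nabla u\|_2=0$. A nonzero function giving
equality in \eqref{eq:main} is a multiple of a minimizer, and is
therefore constant. Conversely, both sides agree on constants.

For sharpness we use the usual pair of antipodal bubbles, as in
\cite{WYY}. Fix $e\in\Sn$. The extremals
$U_\tau=(\cosh\tau-\sinh\tau\;\xi\cdot e)^{-(n-2)/2}$ of
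\eqref{eq:sobolev} satisfy $\|U_\tau\|_p=\mathcal S(U_\tau)=1$. As
$\tau\to\infty$, they tend to zero in $C^1$ on compact subsets of
$\Sn\setminus\{e\}$. Being bounded in $L^p$, they also tend to zero in
$L^2$. Choose a smooth function $\chi$ supported in $\{\xi\cdot e>0\}$
and equal to one near $e$, and set
\[
 u_\tau(\xi)=(\chi U_\tau)(\xi)+(\chi U_\tau)(-\xi).
\]
This function is even, and
\[
 \|u_\tau\|_p^2\to2^{2/p}=2\alpha,\qquad
 c\|\nabla u_\tau\|_2^2\to2,\qquad \|u_\tau\|_2\to0 .
\]
Hence \eqref{eq:main} fails for large $\tau$ if $\alpha$ is replaced by
any smaller number.
\end{proof}

\begin{remark}
The value of $\beta$ plays no role in Section~\ref{sec:symmetry}. What
matters there is the exponent $p$, which fixes the constant in
\eqref{eq:fourth}. That constant is the one attained, for the measure
$\sigma$, by the linear functions on $\Sn$, which form a space of
dimension $n+1$. This explains the threshold in
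Lemma~\ref{lem:dimension}.
\end{remark}

\end{document}
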